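\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\setlist[enumerate]{itemsep=0.15cm,label=\upshape(\alph*)}

\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathrm{P}\Sigma}
\newcommand{\PO}{\mathrm{PO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
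\renewcommand{\theequation}{\thesection-\arabic{equation}}
\title{McCool groups are not quasi-projective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F35; Secondary: 14D07, 20F28, 20F36}
\keywords{Quasi-projective groups, McCool groups, loop braid groups, free products, variations of Hodge structure}

\begin{document}

\begin{abstract}
We show that, for $n\geq 3$, no finite index subgroup of the McCool group $\PS_{n}$ is the fundamental group of a smooth complex quasi-projective variety. This settles a question left open by Suciu--Wang. More generally, every homomorphism from such a fundamental group onto a finite index subgroup of $\PS_{n}$ factors through an orbifold curve. We also determine which outer McCool groups are quasi-projective, and we treat automorphism groups of free products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

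The pure braid group records the motions of $n$ points in the plane. Moving $n$ unknotted, unlinked, oriented circles in $3$-space instead gives the McCool group $\PS_{n}$, also known as the pure loop or pure welded braid group, see \cite{Go} and the survey \cite{Da}. In algebraic terms, $\PS_{n}$ consists of the automorphisms of the free group $F_{n}$ that send every generator to a conjugate of itself \cite{Mc}.

Much of what we know about pure braid groups rests on their being \dfn{quasi-projective}, that is, fundamental groups of smooth complex quasi-projective varieties. Deciding which groups have this property is a classical problem of Serre, and it is natural to ask it for $\PS_{n}$.

The usual tests do not give an answer. Dimca--Papadima--Suciu \cite{DPS} found strong restrictions on the resonance variety of a $1$-formal quasi-projective group, and Suciu--Wang used them to exclude the upper triangular subgroups $\PS_{n}^{+}$ for $n\geq 4$ \cite[Proposition 7.7]{SW}. The group $\PS_{n}$ is $1$-formal as well \cite{BP}, but its resonance variety, computed in \cite{Co}, is a union of isotropic subspaces, just as for the pure braid group. Accordingly, \cite[Remark 7.8]{SW} records as open whether $\PS_{n}$ is quasi-projective for $n\geq 3$. We are not aware of an earlier answer for any such $n$.

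In this paper we show that the answer is negative for all $n\geq 3$, even up to finite index.

\subsection{What this paper does}

The McCool groups act on a space of triangles. Namely, let the first three generators of $F_{n}$ act on the complex plane as rotations by $2\pi/3$ around points $p_{1},p_{2},p_{3}$. Conjugating one generator by another rotates one of these points around another:
\begin{gather}\label{eq:picture}
\text{Conjugating $x_{3}$ by $x_{1}$}\colon\quad
\begin{tikzpicture}[baseline=0.4cm,scale=1.1]
\draw[thick,fill=black!8] (0,0) -- (2,0) -- (1,0.8) -- cycle;
\draw[thick,densely dashed] (0,0) -- (-1.19,0.47) -- (2,0);
\draw[->,gray,thick] (44:1.28) arc (44:153:1.28);
\fill (0,0) circle (1.6pt) node[below]{$p_{1}$};
\fill (2,0) circle (1.6pt) node[below]{$p_{2}$};
\fill (1,0.8) circle (1.6pt) node[above right]{$p_{3}$};
\fill (-1.19,0.47) circle (1.6pt) node[left]{$p_{3}^{\prime}$};
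\end{tikzpicture}
.
\end{gather}
Triangles up to translation form a two-dimensional representation of $\PS_{n}$, and it preserves no non-degenerate Hermitian form. We show that Hodge theory would force it to preserve one if $\PS_{n}$ were quasi-projective. Our results are as follows.

\begin{enumerate}
\item Let $X$ be a smooth connected quasi-projective variety and $n\geq 3$. Every homomorphism $\pi_{1}(X)\to\PS_{n}$ whose image has finite index factors through the orbifold fundamental group of a curve $B$, via a morphism $X\to B$. See Theorem~\ref{theorem:factor}.

\item The group $\PS_{n}$ is virtually quasi-projective if and only if $n\leq 2$. For $n\geq 3$ no finite index subgroup is even a retract of a quasi-projective group. See Theorem~\ref{theorem:mccool}.

\item The outer McCool group $\PO_{n}=\PS_{n}/\Inn(F_{n})$ is virtually quasi-projective if and only if $n\leq 3$. See Theorem~\ref{theorem:outer}.

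\item Under a mild condition on the factors, the automorphisms of a free product of at least three groups that preserve the factors up to conjugacy do not form a virtually quasi-projective group. See Theorem~\ref{theorem:products}.
\end{enumerate}

The common tool is an obstruction explained in Section~\ref{section:hodge}. Restricting fundamental groups through the real form of a monodromy group is an idea of Simpson \cite{Si}. The work closest to ours is Arapura's \cite{Ar-fibered}, which obtains such restrictions for projective varieties fibered over a curve from the action on the homology of the fiber group. We need the open case, and we need to reach representations that are not known to occur in this homology. The latter is done by Lemma~\ref{lemma:transfer}.

\subsection{Speculations}

Here are two questions that we do not answer.

\begin{enumerate}[label=$\bullet$]
\item \textbf{Factors of order two.} Theorem~\ref{theorem:products} says nothing about free products of $r\geq 4$ groups of order two. In that case all rotations in \eqref{eq:picture} are half turns, and an invariant Hermitian form exists.

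\item \textbf{Subgroups.} The pure braid group is a quasi-projective subgroup of $\PS_{n}$, while Theorem~\ref{theorem:factor} excludes many other subgroups. It would be interesting to find all quasi-projective ones.
\end{enumerate}

\subsection{How to read this paper}

All algebraic geometry is in Section~\ref{section:hodge}, and a reader who accepts its statements needs only group theory afterwards. Section~\ref{section:triangles} is elementary and does not depend on it. The two are combined in Section~\ref{section:maps}, which proves (a) and (b) above. Section~\ref{section:relatives} proves (c) and (d).

\section{An obstruction from Hodge theory}\label{section:hodge}

A \dfn{variety} is always smooth, connected, complex and quasi-projective. Finite covers of varieties are varieties, so finite index subgroups of quasi-projective groups are quasi-projective. Representations are complex and finite-dimensional. For a group $A$ we write $H_{1}(A)=A^{\mathrm{ab}}\otimes\C$, we denote its lower central series by $A=\gamma_{1}A\supset\gamma_{2}A\supset\cdots$, and we let $\inn(g)$ be the automorphism $x\mapsto gxg^{-1}$.

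\subsection{Pencils}

\begin{definition}\label{definition:pencil}
A \dfn{pencil} on a variety $X$ is a surjective morphism $f\colon X\to B$ onto a smooth curve of negative Euler characteristic whose general fiber $Y$ is connected. The \dfn{fiber group} $K_{f}$ is the image of $\pi_{1}(Y)$ in $\pi_{1}(X)$.
\end{definition}

The group $K_{f}$ is finitely generated, because $\pi_{1}(Y)$ is. Weight each point of $B$ by the greatest common divisor of the multiplicities in its fiber. Then there is the standard exact sequence
\begin{gather}\label{eq:exact}
1\longrightarrow K_{f}\longrightarrow\pi_{1}(X)\longrightarrow\pi_{1}^{\mathrm{orb}}(B)\longrightarrow 1,
\end{gather}
see e.g.\ \cite{CKO} or \cite{CE}. The group $\pi_{1}^{\mathrm{orb}}(B)$ is Fuchsian, so it does not contain $\Z^{2}$.

The next lemma is well-known, cf.\ \cite{Ca}.

\begin{lemma}\label{lemma:pencil}
Let $X$ be a variety.
\begin{enumerate}
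\item If $\psi\colon\pi_{1}(X)\to F$ is a surjection onto a non-abelian free group, then $\psi(K_{f})=1$ for some pencil $f$ on $X$.

\item If $f$ is a pencil on $X$ and $X^{\prime}\to X$ is a connected finite cover, then $K_{f}\cap\pi_{1}(X^{\prime})$ is the fiber group of a pencil on $X^{\prime}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a).} Let $\mathcal{V}$ be the set of characters $\rho\colon\pi_{1}(X)\to\C^{\ast}$ with $H^{1}(X,\C_{\rho})\neq 0$. By Arapura's theorem \cite{Ar-loci}, each positive-dimensional irreducible component of $\mathcal{V}$ through the trivial character equals $f^{\ast}\Hom(\pi_{1}(B),\C^{\ast})$ for a pencil $f\colon X\to B$. Every character of $F$ has non-zero first cohomology, and inflation is injective in degree one. So the torus $\psi^{\ast}\Hom(F,\C^{\ast})$ lies in such a component, and hence $\psi(K_{f})\subset[F,F]$. Thus, $\psi(K_{f})$ is a finitely generated normal subgroup of infinite index in a free group. It is trivial by Schreier's theorem.

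\textit{(b).} Normalize $B$ in the algebraic closure of $\C(B)$ inside $\C(X^{\prime})$. The map $X^{\prime}\to B$ factors through this normalization, with connected general fiber. Its image $B^{\prime}$ there is a smooth curve dominating $B$, so it has negative Euler characteristic. The general fiber of $X^{\prime}\to B^{\prime}$ is a connected component of the preimage of $Y$. By covering theory its fundamental group maps onto $K_{f}\cap\pi_{1}(X^{\prime})$.
\end{proof}

\subsection{Pseudo-unitary representations}

\begin{definition}
A representation is \dfn{pseudo-unitary} if it preserves a non-degenerate Hermitian form, of any signature.

For a representation $U$ we let $\langle U\rangle$ be the class of all representations each of whose composition factors is a composition factor of $U^{\otimes a}\otimes(U^{\ast})^{\otimes b}$ for some $a,b\geq 0$.
\end{definition}

The class $\langle U\rangle$ is closed under subquotients, extensions, duals and tensor products. Below $\pi_{1}(X)$ acts on $H_{1}(K_{f})$ by conjugation.

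\begin{proposition}\label{proposition:hodge}
Let $f$ be a pencil on a variety $X$. Every irreducible representation of $\pi_{1}(X)$ in $\langle H_{1}(K_{f})\rangle$ is pseudo-unitary.
\end{proposition}

\begin{proof}
Choose a non-empty Zariski open $B^{\circ}\subset B$ over which $X^{\circ}=f^{-1}(B^{\circ})$ is the complement of a relative normal crossing divisor in a smooth projective family. Let $\overline{Y}$ be the resulting compactification of a fiber $Y$. The residue sequence
\begin{gather*}
0\longrightarrow H^{1}(\overline{Y},\C)\longrightarrow H^{1}(Y,\C)\longrightarrow P
\end{gather*}
is an exact sequence of representations of $\pi_{1}(B^{\circ})$, where $P$ is the permutation representation on the irreducible components of $\overline{Y}\setminus Y$. Both $H^{1}(\overline{Y},\C)$ and $P$ underlie polarized variations of Hodge structure on $B^{\circ}$, and so do all tensor products of them and their duals. Hence, every irreducible member of $\langle H_{1}(Y,\C)\rangle$ is a composition factor of such a variation.

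Now we use Deligne's theorem \cite[Proposition 1.13]{De}: on a variety, the local system of a polarized variation of Hodge structure is semisimple, and each of its irreducible summands underlies a polarized complex variation of Hodge structure. A polarization of the latter is a flat non-degenerate Hermitian form. So all irreducible members of $\langle H_{1}(Y,\C)\rangle$ are pseudo-unitary.

Finally, $\pi_{1}(X^{\circ})$ surjects onto both $\pi_{1}(B^{\circ})$ and $\pi_{1}(X)$, and $H_{1}(Y,\C)\to H_{1}(K_{f})$ is a $\pi_{1}(X^{\circ})$-equivariant surjection. The claim follows.
\end{proof}

\subsection{Unipotent normal subgroups}

We say that a group acts \dfn{unipotently} on a representation if all composition factors are trivial. Throughout this subsection $F$ is a finitely generated non-abelian free group. The standard facts on its lower central series that we use can be found in \cite[Chapter 5]{MKS}.

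\begin{lemma}\label{lemma:transfer}
Let $\Gamma\subset\Aut(F)$ be a subgroup containing a finite index subgroup of $\Inn(F)$. Let $L\subset\Gamma$ be a non-trivial finitely generated normal subgroup acting unipotently on $H_{1}(F)$. Then, as representations of $\Gamma$,
\begin{gather*}
H_{1}(F)\in\langle H_{1}(L)\rangle.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $F_{0}\subset F$ of finite index with $\inn(F_{0})\subset\Gamma$, and let
\begin{gather*}
M=\{g\in F\mid\inn(g)\in L\}.
\end{gather*}
This subgroup is stable under $\Gamma$, and in particular $[F_{0},M]\subset M$. It is also non-trivial. To see this, take $1\neq l\in L$. Roots in $F$ are unique, so $l(g)\neq g$ for some $g\in F_{0}$, and
\begin{gather*}
\inn\big(l(g)g^{-1}\big)=l\,\inn(g)\,l^{-1}\inn(g)^{-1}\in L.
\end{gather*}

Let $\mathfrak{f}=\bigoplus_{k}\mathfrak{f}_{k}$ with $\mathfrak{f}_{k}=(\gamma_{k}F/\gamma_{k+1}F)\otimes\C$. This is the free Lie algebra on $\mathfrak{f}_{1}=H_{1}(F)$. Put
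\begin{gather*}
M_{k}=(M\cap\gamma_{k}F)/(M\cap\gamma_{k+1}F),\qquad\mathfrak{m}_{k}=M_{k}\otimes\C\subset\mathfrak{f}_{k}.
\end{gather*}
The $\mathfrak{m}_{k}$ are representations of $\Gamma$. Since $F_{0}$ spans $\mathfrak{f}_{1}$, we have $[\mathfrak{f}_{1},\mathfrak{m}_{k}]\subset\mathfrak{m}_{k+1}$. Moreover, some $\mathfrak{m}_{k}$ is non-zero, because the $\gamma_{k}F$ intersect trivially and have torsion-free successive quotients.

Two linearly independent elements of a free Lie algebra never commute. This shows first that $\mathfrak{m}_{k}\neq 0$ for some $k\geq 2$, and then that for such a $k$ the equivariant map
\begin{gather*}
H_{1}(F)\longrightarrow\Hom_{\C}(\mathfrak{m}_{k},\mathfrak{m}_{k+1}),\qquad x\mapsto[x,{}_{-}],
\end{gather*}
is injective. So it suffices to prove that $\mathfrak{m}_{j}\in\langle H_{1}(L)\rangle$ for all $j$.

Let $N$ be the image of $L$ in $\Aut(F/\gamma_{j+2}F)$. It acts faithfully on the Malcev Lie algebra of $F/\gamma_{j+2}F$. This action is unipotent, since the graded pieces are quotients of tensor powers of $H_{1}(F)$. Hence, $N$ is nilpotent. The center of $F/\gamma_{j+2}F$ is $\gamma_{j+1}F/\gamma_{j+2}F$, so $\inn$ induces a $\Gamma$-equivariant embedding $M_{j}\hookrightarrow N$. Intersecting with the lower central series of $N$ gives a finite filtration of $M_{j}$ whose layers embed into the groups $\gamma_{a}N/\gamma_{a+1}N$. Each of these is an equivariant quotient of $(L^{\mathrm{ab}})^{\otimes a}$, via the iterated commutator. Tensoring with $\C$ finishes the proof.
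\end{proof}

We arrive at the obstruction.

\begin{theorem}\label{theorem:obstruction}
Let $X$ be a variety, and let $\phi\colon\pi_{1}(X)\to\Aut(F)$ be a homomorphism whose image contains a finite index subgroup of $\Inn(F)$. Let $f$ be a pencil on $X$ such that $\phi(K_{f})$ acts unipotently on $H_{1}(F)$. Then at least one of the following holds.
\begin{enumerate}
\item We have $\phi(K_{f})=1$.
\item All composition factors of the representation $H_{1}(F)^{\ast}$ of $\pi_{1}(X)$ are pseudo-unitary.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) fails, then Lemma~\ref{lemma:transfer} applies to $L=\phi(K_{f})$. As $H_{1}(L)$ is a quotient of $H_{1}(K_{f})$, we get $H_{1}(F)^{\ast}\in\langle H_{1}(K_{f})\rangle$. Now use Proposition~\ref{proposition:hodge}.
\end{proof}

\section{McCool groups and triangles}\label{section:triangles}

\subsection{McCool groups}

For Section~\ref{section:relatives} it is convenient to allow generators of finite order from the start.

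\begin{convention}\label{convention:cases}
In this section and the next we are in one of two cases.
\begin{enumerate}
\item The \dfn{free case}: $n\geq 3$ and $G_{n}=F_{n}=\langle x_{1},\dots,x_{n}\rangle$.
\item The \dfn{torsion case}: $n=3$ and $G_{3}=\langle x_{1},x_{2},x_{3}\mid x_{1}^{m_{1}},x_{2}^{m_{2}},x_{3}^{m_{3}}\rangle$ for integers $m_{1}\geq 3$ and $m_{2},m_{3}\geq 2$.
\end{enumerate}
\end{convention}

\begin{definition}\label{definition:mccool}
We let $\Sigma_{n}$ be the group of automorphisms of $G_{n}$ that send each $x_{i}$ to a conjugate of $x_{i}$, and $\overline{\Sigma}_{n}=\Sigma_{n}/\Inn(G_{n})$. In the free case these are the \dfn{McCool group} $\PS_{n}$ and the \dfn{outer McCool group} $\PO_{n}$.
\end{definition}

\begin{remark}\label{remark:small}
The cases left out of Convention~\ref{convention:cases} behave differently:
\begin{enumerate}
\item The groups $\PS_{1}$, $\PO_{1}$ and $\PO_{2}$ are trivial, and $\PS_{2}\cong F_{2}$. All of these are quasi-projective.
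\item For $m_{1}=m_{2}=m_{3}=2$ one gets a group commensurable with $\Aut(F_{2})$. By \cite{DFG} it is commensurable with the four strand braid group modulo its center, and so it is virtually quasi-projective.
\end{enumerate}
\end{remark}

For $i\neq j$ let $\alpha_{ij}\in\Sigma_{n}$ send $x_{i}$ to $x_{j}x_{i}x_{j}^{-1}$ and fix the other generators. The $\alpha_{ij}$ generate $\Sigma_{n}$, and for $n=3$ the defining relations are
\begin{gather}\label{eq:relations}
[\alpha_{ik},\alpha_{jk}]=1,\qquad[\alpha_{ik}\alpha_{jk},\alpha_{ij}]=1\qquad\text{for }\{i,j,k\}=\{1,2,3\},
\end{gather}
together with $\alpha_{ij}^{m_{j}}=1$ in the torsion case. See \cite{Mc} for the free case and \cite{FR}, \cite{Gi} for the torsion case.

\begin{lemma}\label{lemma:outer-three}
We have $\overline{\Sigma}_{3}\cong G_{3}$. In particular, $\overline{\Sigma}_{3}$ is virtually free, and $\PO_{3}\cong F_{3}$.
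\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ we have $\alpha_{ik}\alpha_{jk}=\inn(x_{k})$. Killing these three elements leaves the generators $\alpha_{21},\alpha_{32},\alpha_{13}$ and makes the relations \eqref{eq:relations} redundant.
\end{proof}

Setting $x_{4}=\dots=x_{n}=1$ gives a surjection $\Sigma_{n}\to\Sigma_{3}$. We write
\begin{gather*}
J=\ker\big(\Sigma_{n}\to\Sigma_{3}\to\overline{\Sigma}_{3}\big).
\end{gather*}

\subsection{The triangle representation}

For $j=1,2,3$ let $t_{j}=\exp(2\pi\sqrt{-1}/3)$ in the free case, and $t_{j}=\exp(2\pi\sqrt{-1}/m_{j})$ in the torsion case. Note that $t_{j}\neq 1$ and $t_{1}\notin\R$. Define a character
\begin{gather*}
\chi\colon G_{n}\to\C^{\ast},\qquad\chi(x_{j})=t_{j}\text{ for }j\leq 3,\qquad\chi(x_{j})=1\text{ for }j\geq 4.
\end{gather*}
It has finite image and is preserved by $\Sigma_{n}$.

\begin{definition}
The \dfn{triangle representation} of $\Sigma_{n}$ is $V=H^{1}(G_{3},\C_{\chi})$. Here $\Sigma_{n}$ acts through $\Sigma_{3}$, and $\alpha\in\Sigma_{3}$ acts on cocycles by $c\mapsto c\circ\alpha^{-1}$.
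\end{definition}

\begin{remark}
In the free case $V$ is a specialization of the reduced Gassner representation, extended from pure braids to $\PS_{3}$. Its description by affine maps, which we give next, is standard as well. For braid groups see e.g.\ \cite{CM}.
\end{remark}

A cocycle $c$ is the same as an action of $G_{3}$ on $\C$ of the form $g\cdot z=\chi(g)z+c(g)$. In such an action $x_{j}$ is the rotation by $t_{j}$ around $p_{j}=c(x_{j})/(1-t_{j})$. The three centers can be chosen freely, and $c$ is a coboundary exactly if they coincide. Thus, $V$ has coordinates
\begin{gather*}
(u,v)=(p_{2}-p_{1},\,p_{3}-p_{1}).
\end{gather*}
Precomposing with $\alpha_{ij}$ replaces $p_{i}$ by $x_{j}\cdot p_{i}$, as in \eqref{eq:picture}. Write $a_{ij}$ for this operator, which is the action of $\alpha_{ij}^{-1}$. We get
\begin{gather}\label{eq:matrices}
\begin{aligned}
a_{31}(u,v)&=(u,\,t_{1}v),&a_{32}(u,v)&=\big(u,\,u+t_{2}(v-u)\big),\\
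a_{21}(u,v)&=(t_{1}u,\,v),\qquad&a_{23}(u,v)&=\big(v+t_{3}(u-v),\,v\big).
\end{aligned}
\end{gather}
Precomposing with $\inn(g)$ moves all centers by $g$, so it is multiplication by $\chi(g)$ on $V$. In particular, $J$ acts on $V$ by scalars.

\begin{definition}
A subgroup $\Gamma\subset\Sigma_{n}$ is \dfn{wild} if the restriction of $V$ to every finite index subgroup of $\Gamma$ is irreducible and not pseudo-unitary.
\end{definition}

\begin{proposition}\label{proposition:wild}
Every finite index subgroup of $\Sigma_{n}$ is wild.
\end{proposition}

\begin{proof}
Consider the shears $S_{s}(u,v)=(u,v+su)$ and $T_{s}(u,v)=(u+sv,v)$, and the non-zero numbers $\kappa=-(1-t_{1})(1-t_{2})$ and $\nu=-(1-t_{1})(1-t_{3})$. From \eqref{eq:matrices} we calculate
\begin{gather*}
a_{31}a_{32}a_{31}^{-1}a_{32}^{-1}=S_{\kappa},\qquad
a_{31}S_{\kappa}a_{31}^{-1}=S_{t_{1}\kappa},\qquad
a_{21}a_{23}a_{21}^{-1}a_{23}^{-1}=T_{\nu}.
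\end{gather*}
So the image of any finite index subgroup contains $S_{d\kappa}$, $S_{dt_{1}\kappa}$ and $T_{d\nu}$ for some integer $d\geq 1$. The only line stable under $S_{d\kappa}$ is $u=0$, and it is not stable under $T_{d\nu}$. This gives irreducibility.

Let $h$ be an invariant Hermitian form, linear in the first argument, and let $e=(0,1)$ and $e^{\prime}=(1,0)$. Then $S_{s}e=e$ and $S_{s}e^{\prime}=e^{\prime}+se$. Take $s\in\{d\kappa,dt_{1}\kappa\}$. Invariance of $h(e^{\prime},e)$ gives $h(e,e)=0$, and invariance of $h(e^{\prime},e^{\prime})$ then gives $\mathrm{Re}\big(s\,h(e,e^{\prime})\big)=0$. The two values of $s$ are linearly independent over $\R$, since $t_{1}\notin\R$. Hence, $h(e,e^{\prime})=0$, and $e$ lies in the radical of $h$.
\end{proof}

\begin{example}\label{example:braids}
The subgroup of $\PS_{3}$ generated by $\Inn(F_{3})$ and the pure braids is the pure braid group on four strands modulo its center. It is the fundamental group of the moduli space of five ordered points on the projective line. This subgroup is not wild, since pure braids preserve the Hermitian form of Deligne--Mostow \cite{DM}.
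\end{example}

\section{Maps onto McCool groups}\label{section:maps}

\subsection{A cyclic cover}

The McCool group acts trivially on $H_{1}(F_{n})$, so Theorem~\ref{theorem:obstruction} tells us nothing for $F=F_{n}$. As in the construction of representations of $\Aut(F_{n})$ in \cite{GL}, we pass to a finite index subgroup. Let
\begin{gather*}
E=\ker(\chi\colon G_{n}\to\C^{\ast}),
\end{gather*}
which is stable under $\Sigma_{n}$. Let $\Sigma_{n}[3]\subset\Sigma_{n}$ be the finite index subgroup acting trivially on $E^{\mathrm{ab}}/3E^{\mathrm{ab}}$.

\begin{lemma}\label{lemma:cover}
The group $E$ has the following properties.
\begin{enumerate}
\item It is finitely generated, free and non-abelian, and restriction $\Sigma_{n}\to\Aut(E)$ is injective.
\item The triangle representation $V$ is a subrepresentation of $H_{1}(E)^{\ast}$.
\item The group $J\cap\Sigma_{n}[3]$ acts unipotently on $H_{1}(E)$.
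\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a).} In the torsion case $\chi$ is injective on each $\langle x_{j}\rangle$. So in both cases $E$ is free by the Kurosh subgroup theorem. It has finite index in $G_{n}$, which is not virtually cyclic, so it is finitely generated and non-abelian. If $\alpha\in\Sigma_{n}$ is the identity on the normal subgroup $E$, then $g^{-1}\alpha(g)$ centralizes $E$ for all $g\in G_{n}$. Non-trivial elements of $G_{n}$ have cyclic centralizers, so $\alpha(g)=g$.

\textit{(b).} Let $E_{3}$ be the kernel of $\chi$ on $G_{3}$. The restriction $H^{1}(G_{3},\C_{\chi})\to H^{1}(E_{3},\C)$ is injective, since $E_{3}$ has finite index. The pullback $H^{1}(E_{3},\C)\to H^{1}(E,\C)=H_{1}(E)^{\ast}$ is injective, since $E\to E_{3}$ is surjective. Both maps are equivariant.

\textit{(c).} Consider the $\Sigma_{n}$-equivariant exact sequence of free abelian groups
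\begin{gather*}
0\longrightarrow D\longrightarrow E^{\mathrm{ab}}\longrightarrow E_{3}^{\mathrm{ab}}\longrightarrow 0.
\end{gather*}
The group $D$ is generated by the classes of the elements $gx_{j}g^{-1}$ with $g\in G_{n}$ and $j\geq 4$. Such a class depends only on $j$ and the coset $Eg$. So there are finitely many of them, and $\Sigma_{n}$ permutes them. Thus, $J$ acts on $D$ through a finite group. The same is true for $E_{3}^{\mathrm{ab}}$, because $J$ acts on $G_{3}$ by inner automorphisms and $G_{3}/E_{3}$ is finite.

The sequence stays exact modulo $3$, so $\Sigma_{n}[3]$ acts trivially on both ends modulo $3$. By Minkowski's lemma, an integral matrix of finite order that is the identity modulo $3$ is the identity. Hence, $J\cap\Sigma_{n}[3]$ acts trivially on $D$ and on $E_{3}^{\mathrm{ab}}$.
\end{proof}

\subsection{Factorization through curves}

By Proposition~\ref{proposition:wild}, the next theorem applies to every homomorphism whose image has finite index.

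\begin{theorem}\label{theorem:factor}
Let $X$ be a variety. Let $\phi\colon\pi_{1}(X)\to\Sigma_{n}$ be a homomorphism whose image is wild and contains a finite index subgroup of $\Inn(G_{n})$.
\begin{enumerate}
\item There are a connected finite cover $X^{\prime}\to X$ and a pencil $f^{\prime}$ on $X^{\prime}$ with $\phi(K_{f^{\prime}})=1$.

\item In the free case no cover is needed. That is, there is a pencil $f\colon X\to B$ such that $\phi$ factors as
\begin{gather*}
\pi_{1}(X)\xrightarrow{\ f_{\ast}\ }\pi_{1}^{\mathrm{orb}}(B)\longrightarrow\PS_{n}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(a).} Let $Q$ be the image of $\pi_{1}(X)$ in $\overline{\Sigma}_{3}$. By Lemma~\ref{lemma:outer-three}, the group $Q$ is free in the free case. In the torsion case it becomes free after replacing $X$ by a finite cover, which preserves the assumptions. Moreover, $Q$ is not cyclic. Otherwise, since $J$ acts by scalars, $\pi_{1}(X)$ would act on $V$ by commuting operators, and $V$ would be reducible. So Lemma~\ref{lemma:pencil}.(a) gives a pencil $f$ on $X$ with
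\begin{gather*}
\phi(K_{f})\subset J.
\end{gather*}

Let $X^{\prime}$ be the finite cover with $\pi_{1}(X^{\prime})=\phi^{-1}(\Sigma_{n}[3])$. By Lemma~\ref{lemma:pencil}.(b) it has a pencil $f^{\prime}$ with $K_{f^{\prime}}=K_{f}\cap\pi_{1}(X^{\prime})$. Using Lemma~\ref{lemma:cover}.(a), we view $\Sigma_{n}$ as a subgroup of $\Aut(E)$. Then $\phi(\pi_{1}(X^{\prime}))$ contains a finite index subgroup of $\Inn(E)$, and $\phi(K_{f^{\prime}})\subset J\cap\Sigma_{n}[3]$ acts unipotently on $H_{1}(E)$ by Lemma~\ref{lemma:cover}.(c).

We can thus apply Theorem~\ref{theorem:obstruction} to $X^{\prime}$, $f^{\prime}$ and $F=E$. By Lemma~\ref{lemma:cover}.(b) and wildness, $V$ is a composition factor of $H_{1}(E)^{\ast}$ for $\pi_{1}(X^{\prime})$ that is not pseudo-unitary. Hence, $\phi(K_{f^{\prime}})=1$.

\textit{(b).} In the free case the pencil $f$ above is defined on the original $X$. Since $K_{f^{\prime}}$ has finite index in $K_{f}$, the group $\phi(K_{f})$ is finite. The automorphisms of $F_{n}$ acting trivially on $F_{n}^{\mathrm{ab}}$ form a torsion-free group \cite{BT}, and this group contains $\PS_{n}$. So $\phi(K_{f})=1$, and we conclude by \eqref{eq:exact}.
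\end{proof}

\begin{remark}
Surjections as in Theorem~\ref{theorem:factor} do exist, because $\Sigma_{n}$ is a quotient of the fundamental group of a punctured line. Also, wildness cannot be dropped: the group in Example~\ref{example:braids} is quasi-projective and contains $\Z^{2}$, so its inclusion into $\PS_{3}$ does not factor through a Fuchsian group.
\end{remark}

\subsection{Serre's problem for McCool groups}

\begin{corollary}\label{corollary:criterion}
Let $\psi\colon\Lambda\to\Sigma_{n}$ be a group homomorphism whose image has finite index. Assume that $\psi$ is injective on some subgroup $Z\cong\Z^{2}$ of $\Lambda$. Then no finite index subgroup of $\Lambda$ is a retract of a quasi-projective group. In particular, $\Lambda$ is not virtually quasi-projective.
\end{corollary}

\begin{proof}
Assume that $\Lambda^{\prime}\subset\Lambda$ has finite index and is a subgroup of $\pi_{1}(X)$ with a retraction $\rho\colon\pi_{1}(X)\to\Lambda^{\prime}$. Apply Theorem~\ref{theorem:factor}.(a) to $\phi=\psi\circ\rho$. The group $Z\cap\Lambda^{\prime}\cap\pi_{1}(X^{\prime})$ is isomorphic to $\Z^{2}$, and $\phi$ is injective on it. So it meets $K_{f^{\prime}}$ trivially and embeds into the Fuchsian group $\pi_{1}(X^{\prime})/K_{f^{\prime}}$, which is impossible.
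\end{proof}

We can now answer the question in \cite[Remark 7.8]{SW}.

\begin{theorem}\label{theorem:mccool}
Let $n\geq 1$.
\begin{enumerate}
\item For $n\leq 2$ the group $\PS_{n}$ is quasi-projective.
\item For $n\geq 3$ no finite index subgroup of $\PS_{n}$ is quasi-projective, or a retract of a quasi-projective group.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Remark~\ref{remark:small}. For (b) apply Corollary~\ref{corollary:criterion} to the identity of $\PS_{n}$ and to $Z=\langle\alpha_{21},\alpha_{31}\rangle\cong\Z^{2}$.
\end{proof}

\begin{example}
The loop braid group $\PS_{n}\rtimes S_{n}$ contains $\PS_{n}$ with finite index. So for $n\geq 3$ neither of them is commensurable with the fundamental group of the complement of a complex hyperplane arrangement or of a plane algebraic curve.
\end{example}

\section{Outer McCool groups and free products}\label{section:relatives}

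\subsection{Outer McCool groups}

There are no inner automorphisms left in $\PO_{n}$, so Lemma~\ref{lemma:transfer} is not available. Instead, we use a fourth generator to translate the vertices of the triangle.

\begin{theorem}\label{theorem:outer}
The group $\PO_{n}$ is quasi-projective for $n\leq 3$, and it is not virtually quasi-projective for $n\geq 4$.
\end{theorem}

\begin{proof}
The first claim follows from Remark~\ref{remark:small} and Lemma~\ref{lemma:outer-three}. So let $n\geq 4$, and use the notation of the free case.

The group $\PS_{n}$ acts through $\PS_{4}$ on $W=H^{1}(F_{4},\C_{\chi})$. In the affine action given by a cocycle $c$, the generator $x_{4}$ is the translation by $s=c(x_{4})$. Thus, $W$ has coordinates $(u,v,s)$, and $s=0$ is the subrepresentation $V$. Since $c(gx_{4}g^{-1})=\chi(g)s$, the action on $W/V$ is by a character $\lambda$ whose values are cube roots of unity.

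Inner automorphisms act on $W$ by scalars, so $W\otimes\lambda^{-1}$ is a representation of $\PO_{n}$. It preserves the coordinate $s$. We obtain an affine action of $\PO_{n}$ on the plane $s=1$, with linear part $V^{\prime}=V\otimes\lambda^{-1}$. Let us record three of its properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item On every finite index subgroup of $\PO_{n}$, the representation $V^{\prime}$ is irreducible and not pseudo-unitary. This follows from Proposition~\ref{proposition:wild}, as $V^{\prime}$ and $V$ agree on $\ker(\lambda)\subset\PS_{n}$.

\item The determinant of $V^{\prime}$ takes values in the cube roots of unity, and the kernel of $\PO_{n}\to\PO_{3}$ acts on $V^{\prime}$ by scalar cube roots of unity. So the elements of this kernel with determinant one act on the plane by translations.

\item Precomposing with $\alpha_{24}$ adds $s$ to $p_{2}$, and precomposing with $\alpha_{34}$ adds $s$ to $p_{3}$. These two automorphisms commute. So they generate a subgroup $Z\cong\Z^{2}$ of $\PO_{n}$ acting faithfully on the plane.
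\end{enumerate}

Assume that a finite index subgroup of $\PO_{n}$ is $\pi_{1}(X)$ for a variety $X$. After passing to a finite cover, it acts on $V^{\prime}$ with determinant one. Its image in $\PO_{3}$ is free and non-abelian, so by Lemma~\ref{lemma:pencil}.(a) some fiber group $K_{f}$ maps trivially to $\PO_{3}$. By (ii), taking translation vectors gives a $\pi_{1}(X)$-equivariant linear map
\begin{gather*}
\tau\colon H_{1}(K_{f})\longrightarrow V^{\prime}.
\end{gather*}
The group $\pi_{1}(X)/K_{f}$ contains no $\Z^{2}$, so $K_{f}\cap Z\neq 1$, and hence $\tau\neq 0$ by (iii). By irreducibility $\tau$ is surjective. Proposition~\ref{proposition:hodge} now says that $V^{\prime}$ is pseudo-unitary on $\pi_{1}(X)$, contradicting (i).
\end{proof}

\subsection{Automorphisms of free products}

\begin{definition}
For a free product $A=A_{1}\ast\dots\ast A_{r}$, we let $\Aut^{0}(A)$ be the group of automorphisms that map each $A_{i}$ onto a conjugate of $A_{i}$.
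\end{definition}

\begin{remark}\label{remark:kurosh}
Two instances of this definition are worth noting:
\begin{enumerate}
\item If all $A_{i}$ are infinite cyclic, then $\Aut^{0}(A)$ contains $\PS_{r}$ with finite index.
\item If all $A_{i}$ are freely indecomposable and not infinite cyclic, then $\Aut^{0}(A)$ has finite index in $\Aut(A)$, by the Kurosh subgroup theorem.
\end{enumerate}
\end{remark}

\begin{theorem}\label{theorem:products}
Let $A_{1},\dots,A_{r}$ be finitely generated groups, with $r\geq 3$. Assume that $A_{1},A_{2},A_{3}$ have finite cyclic quotients of orders $m_{1}\geq 3$ and $m_{2},m_{3}\geq 2$, respectively. Then $\Aut^{0}(A)$ is not virtually quasi-projective.
\end{theorem}

\begin{proof}
We use the torsion case of Convention~\ref{convention:cases}. Let $q\colon A\to G_{3}$ map $A_{i}$ onto $\langle x_{i}\rangle$ for $i\leq 3$ and kill the other factors, and put $\theta=\chi\circ q$. The kernel of $q$ is the normal closure of the subgroups $A_{i}\cap\ker(\theta)$. Let $\Lambda\subset\Aut^{0}(A)$ be the stabilizer of $\theta$. It has finite index, since $A$ has only finitely many characters of a given order.

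Every element of $\Lambda$ maps each $A_{i}\cap\ker(\theta)$ onto a conjugate of itself, so it descends to an automorphism of $G_{3}$. This automorphism maps $\langle x_{i}\rangle$ onto a conjugate and preserves $\chi$. Since $\chi$ is injective on $\langle x_{i}\rangle$, it sends $x_{i}$ to a conjugate of $x_{i}$. We obtain a homomorphism $\psi\colon\Lambda\to\Sigma_{3}$. Choose $y_{j}\in A_{j}$ with $q(y_{j})=x_{j}$. Conjugating $A_{i}$ by $y_{j}$ and fixing the other factors gives a lift of $\alpha_{ij}$, so $\psi$ is surjective.

Finally, let $y=y_{1}y_{2}$, and let $\beta\in\Lambda$ conjugate $A_{3}$ by $y$ and fix the other factors. Since $\beta(y)=y$, the elements $\inn(y)$ and $\beta$ commute. Assume that $\psi(\inn(y)^{a}\beta^{b})=1$. Evaluating on $x_{1}$ shows that $(x_{1}x_{2})^{a}$ lies in the centralizer $\langle x_{1}\rangle$ of $x_{1}$, so $a=0$. Evaluating on $x_{3}$ then gives $b=0$ in the same way. Thus, Corollary~\ref{corollary:criterion} applies with $Z=\langle\inn(y),\beta\rangle$.
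\end{proof}

\begin{example}
For integers $m_{1},m_{2},m_{3}\geq 2$, the group $\Aut(\Z/m_{1}\ast\Z/m_{2}\ast\Z/m_{3})$ is virtually quasi-projective if and only if $m_{1}=m_{2}=m_{3}=2$. This combines Theorem~\ref{theorem:products} with Remarks~\ref{remark:small} and \ref{remark:kurosh}.
\end{example}

\end{document}
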